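\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}_m}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Nonlocal Cahn-Hilliard equations with arbitrary potentials]
{Exponential attractors for nonlocal Cahn-Hilliard equations with arbitrary potentials}
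\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlocal Cahn-Hilliard equation in a bounded Lipschitz domain of
any dimension, under the usual parabolicity condition. For constant mobility we
construct exponential attractors when the kernel is merely integrable and the
coercive potential is merely lower semicontinuous. The double obstacle is
included. The attractors depend H\"older continuously on the viscosity
$\alpha\in[0,1]$, and their dimension is bounded in terms of the domain, the
kernel and the parabolicity constant only. The separation property is not used.
We then prove that property for every singular potential, with no growth
condition and uniformly in $\alpha$, if the kernel is in $L\log L$. The rate
obtained is optimal for the nonviscous equation with logarithmic potential.
Finally, for kernels in $W^{1,1}$, we obtain uniform eventual separation and an
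exponential attractor however fast the mobility degenerates at the pure phases,
and a sharp condition for the separation to be instantaneous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Phase separation in a binary mixture is commonly described, following
\cite{CH}, by a conservation law for the relative concentration $\vp$, namely
\begin{equation}
\dt\vp=\nabla\cdot[\kappa(\vp)\nabla\mu]\quad\text{in }\Omega\times(0,\infty),
\label{ch}
\end{equation}
where $\kappa$ is the mobility and $\mu$ the chemical potential. Throughout,
$\Omega\subset\R^d$, $d\geq1$, is a bounded connected Lipschitz domain. In the
nonlocal model of Giacomin and Lebowitz \cite{GL}, with a viscous term as in
\cite{NC}, one has
\begin{equation}
\mu=a\vp-J\ast\vp+F'(\vp)+\alpha\dt\vp,\qquad\alpha\in[0,1].
\label{chem}
\end{equation}
Here $J$ is even, $(J\ast\vp)(x)=\int_\Omega J(x-y)\vp(y)dy$ and $a=J\ast1$. The
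problem is completed by
\begin{equation}
\kappa(\vp)\partial_{\mathbf n}\mu=0\ \text{ on }\partial\Omega\times(0,\infty),
\qquad\vp(0)=\vp_0.
\label{bc}
\end{equation}
The potential $F$ may be regular, like $(s^2-1)^2$, or singular, like
\begin{equation}
F(s)=(1+s)\log(1+s)+(1-s)\log(1-s)-\theta_cs^2.
\label{logpot}
\end{equation}
It may also be nonsmooth, like the double obstacle
\begin{equation}
F(s)=-\theta_cs^2\ \text{ if }|s|\leq1,\qquad F(s)=+\infty\ \text{ if }|s|>1.
\label{obst}
\end{equation}
The standard structural assumption is the parabolicity condition
$F''+\inf a\geq c_0>0$ (see \cite{BH}).

Gal and Grasselli \cite{GG} constructed exponential attractors for $d=2,3$ and
$J\in W^{1,1}$ in three situations: regular potentials of polynomial growth with
$\alpha=0$; singular potentials with a fixed $\alpha>0$; and the logarithmic
potential with a mobility comparable to $1/F''$. In the last two their proof
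rests on the separation property $\|\vp(t)\|_{L^\infty}\leq1-\delta$, and their
viscous bounds degenerate as $\alpha\to0$.

Later work followed the same route. For $\kappa=1$ and $\alpha=0$, separation
and finite-dimensional attractors were obtained for $d=2$ in \cite{GGG}. A De
Giorgi scheme was introduced in \cite{GGG2}. With it, Poiatti \cite{Po} proved
separation for $d=3$, and Giorgini \cite{Gi} made it uniform in the data. These
two papers assume $F''(s)\geq c/(1-|s|)$ and $|F'(s)|\geq c|\log(1-|s|)|$ near
$\pm1$. Such growth conditions were relaxed, but not removed, in \cite{GP}. See
\cite{MPG} for a recent account covering Lipschitz domains, \cite{LW} for
exponential attractors with dynamic boundary conditions, and \cite{Sh} for upper
semicontinuity of global attractors. For degenerate mobilities, separation is
proved in \cite{DK,FGG,LP} under conditions which tie $\kappa$ to $F''$ and keep
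the diffusion coefficient bounded away from zero, as in \cite{GZ}.

Our main result, Theorem \ref{expo}, shows that for constant mobility neither
separation nor smoothness is needed. Exponential attractors exist for every
$J\in L^1$ and every lower semicontinuous, superquadratic $F$ satisfying the
parabolicity condition in the sense of convexity. They form a H\"older
continuous family for $\alpha\in[0,1]$, and their dimension is bounded in terms
of $\Omega$, $J$ and $c_0$ alone. The result fails if $c_0=0$. To our knowledge,
even the finite dimensionality of the global attractor was unknown for
\eqref{obst}, or for a general singular potential.

As in \cite{GG} we use short trajectories \cite{MP}, together with the covering
construction of \cite{EMZ}. The difficulty is the compactness in time of the
difference of two solutions. For porous medium and nonsmooth reaction-diffusion
equations, $L^1$-estimates based on Kato's inequality were used for this purpose
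in \cite{EZ,PPZ,SZ}, and we borrow that idea. The new step is to combine it with
a time-reversed form of the duality argument of Pierre and Schmitt \cite{PS}.
This yields an estimate which needs no upper bound on $F''$ anywhere.

We also prove two separation theorems in which the only requirement on the
singularity is $F'(s)\to\pm\infty$ as $s\to\pm1$. Theorem \ref{sep} concerns
constant mobility. It is uniform in $\alpha$ and requires no derivative of $J$,
only $J\in L\log L$. For \eqref{logpot} and $\alpha=0$ it gives
$1-|\vp(t)|\geq ct$ for small $t$, which is optimal. Theorem \ref{expomob}
concerns $\alpha=0$, $J\in W^{1,1}$ and any mobility which is positive and
locally Lipschitz in $(-1,1)$ and continuous up to $\pm1$. For instance,
\eqref{logpot} with $\kappa(s)=(1-s^2)^n$ has an exponential attractor for every
$n\geq0$, although for $n>1$ pure phases can persist for a positive time. We do
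not know whether separation holds for all $J\in L^1$.

Section 2 treats constant mobility and arbitrary potentials. Section 3
specializes to singular potentials and proves the separation property. Section 4
deals with general mobilities.

\section{Constant mobility and arbitrary potential}

\subsection{Some preliminary results}

In Sections 2 and 3 we take $\kappa=1$. Let $H=L^2(\Omega)$, with product
$(\cdot,\cdot)$ and norm $\|\cdot\|$, and let $V=H^1(\Omega)$. We write $\av u$
for the mean of $u\in V'$, $A_N:V\to V'$ for minus the Neumann Laplacian, and
$\cN$ for its inverse on elements of mean zero. For $\alpha\in[0,2]$ set
\[
\|u\|_\alpha^2=\|\nabla\cN(u-\av u)\|^2+\av u^2+\alpha\|u\|^2 .
\]
This is a Hilbert norm on $X_\alpha$, where $X_0=V'$ and $X_\alpha=H$ for
$\alpha>0$, and $\|u\|_\alpha^2\leq C_\Omega\|u\|^2$. For $\alpha>0$ put
\[
R_\alpha=(I+\alpha A_N)^{-1},\qquad L_\alpha=A_NR_\alpha=\alpha^{-1}(I-R_\alpha).
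\]
The operator $R_\alpha$ preserves positivity and constants. The operator
$L_\alpha$ is self-adjoint and nonnegative on $H$, and it inverts $\cN+\alpha$ on
functions of mean zero. Let $0=\lambda_0<\lambda_1\leq\dots$ be the eigenvalues
of $A_N$. The eigenfunctions $e_j$ are bounded, and $P_n$ denotes the orthogonal
projection onto the span of $e_0,\dots,e_n$.

Fix $m\geq0$, set $a_*=\inf_\Omega a$, and assume the following.

\begin{enumerate}
\item[(H1)] $J\in L^1(\R^d)$ is even.
\item[(H2)] $F:\R\to(-\infty,+\infty]$ is lower semicontinuous and, for some
$c_0>0$, the function $\Phi(s)=F(s)+\frac12(a_*-c_0)s^2$ is convex.
\item[(H3)] $F(s)/s^2\to+\infty$ as $|s|\to\infty$, and $F$ is finite on
$[-m_1,m_1]$ for some $m_1>m$.
\end{enumerate}

The phase space, with the metric of $H$, is
\[
\cY=\{u\in H:\ u(x)\in\overline{\operatorname{dom}F}\text{ a.e.},\ |\av u|\leq m\}.
\]
With $Ku=(a-a_*+c_0)u-J\ast u$, the free energy is
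\begin{align*}
\cE(u)&=\frac14\iint_{\Omega\times\Omega}J(x-y)(u(x)-u(y))^2dxdy+\int_\Omega F(u)dx\\
&=\int_\Omega\Phi(u)dx+\frac12(Ku,u).
\end{align*}
By (H3), $\cE(u)\geq r\|u\|^2-C_r$ for every $r>0$. Adding a constant to $F$, we
may suppose that $\cE(u)\geq1+\|u\|^2$. Since $u\mapsto J\ast u$ is compact in
$H$, there is $\Lambda=\Lambda(\Omega,J,c_0)\geq1$ such that
\begin{equation}
(Ku,u)\geq c_0\|u\|^2-(J\ast u,u)\geq\frac{c_0}2\|u\|^2-\Lambda\|u\|_0^2 .
\label{mono}
\end{equation}
Unless otherwise indicated, constants $C$ do not depend on $\alpha$, on time or
on the initial datum.

\begin{definition}
\label{weak}
A weak solution is a function $\vp\in C([0,\infty);X_\alpha)$ with
$\vp(0)=\vp_0$ such that, on compact subintervals of $(0,\infty)$, we have
$\vp\in L^2(H)$, $\dt\vp\in L^2(X_\alpha)$ and, for some $\mu\in L^2(V)$,
\[
\dt\vp+A_N\mu=0,\qquad\mu=\alpha\dt\vp+\nu,\qquad
\nu=\xi+K\vp,\qquad\xi\in\partial\Phi(\vp)\ \text{a.e.}
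\]
\end{definition}

Equivalently, the mean $M=\av\vp$ is constant and
\begin{equation}
(\cN+\alpha)\dt\vp=-(\nu-\av\nu).
\label{gf}
\end{equation}
If $\alpha>0$, then $\mu=R_\alpha\nu$ and $\dt\vp=-L_\alpha\nu$. By \eqref{mono}
and \eqref{gf}, the difference $\zeta$ of two solutions with the same mean
satisfies
\begin{equation}
\frac d{dt}\|\zeta\|_\alpha^2+c_0\|\zeta\|^2\leq2\Lambda\|\zeta\|_0^2 .
\label{diff}
\end{equation}

The next result is known under stronger assumptions (see \cite{GGG,GG}).

\begin{theorem}
\label{well}
Assume (H1)-(H3). For $\alpha\in[0,1]$ and $\vp_0\in\cY$ there is a unique weak
solution $\vp(t)=S_\alpha(t)\vp_0$. For $0\leq s<t$ and $0<\tau\leq1$ it satisfies
\begin{gather}
\cE(\vp(t))+\int_s^t\|\dt\vp\|_\alpha^2=\cE(\vp(s)),\label{ener}\\
\cE(\vp(t))\leq C(1+t^{-1})(1+e^{-t}\|\vp_0\|^2),\label{dissi}\\
\operatorname*{ess\,sup}_{(s+\tau,\infty)}\|\dt\vp\|_\alpha^2
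+\int_{s+\tau}^\infty\|\dt\vp\|^2\leq C\tau^{-1}\cE(\vp(s)),\label{reg}\\
\|\nu\|\leq C\cE(\vp)(1+\|\dt\vp\|_\alpha)\quad\text{a.e. in }(0,\infty).\label{nu}
\end{gather}
\end{theorem}

\begin{proof}
Uniqueness follows from \eqref{diff}. On the affine subspace $\{\av u=M\}$ of
$X_\alpha$, the functional $\cE+\Lambda\|\cdot\|_\alpha^2$ (equal to $+\infty$
outside $H$) is proper, convex and lower semicontinuous. The datum $\vp_0$ is in
the closure of its domain: contract $\vp_0$ towards $M$, truncate, and restore
the mean by a convex combination with $\pm m_1$. The theory of Lipschitz
perturbations of subdifferentials \cite[Theorem 3.6, Proposition 3.12]{Br} thus
gives a gradient flow $\vp\in C([0,\infty);X_\alpha)$ of $\cE$ which is locally
$H^1$ for $t>0$ and satisfies \eqref{ener}. For a.e. $t$, setting
$r=-(\cN+\alpha)\dt\vp-K\vp\in H$, we have
\[
\int_\Omega\Phi(\psi)-\int_\Omega\Phi(\vp)\geq(r,\psi-\vp)
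\qquad\text{whenever }\psi\in H,\ \av\psi=M.
\]
Since $M$ is interior to $\operatorname{dom}\Phi$, there is a least $c\in\R$ such
that $\psi=(I+\partial\Phi)^{-1}(\vp+r+c)$ has mean $M$. For this $\psi$,
\[
\int_\Omega\Phi(\vp)-\int_\Omega\Phi(\psi)\geq\|\vp-\psi\|^2+(r,\vp-\psi).
\]
Hence $\psi=\vp$, that is, $\xi:=r+c\in\partial\Phi(\vp)$. Integrating
$\Phi(\pm m_1)\geq\Phi(\vp)+\xi(\pm m_1-\vp)$ gives
$|c|\leq C(1+\|r\|)(1+\|\vp\|)$. So $\vp$ is a weak solution, with
$\mu=c-\cN\dt\vp$, and \eqref{nu} holds.

By convexity and (H3),
\[
(\nu,\vp-M)\geq\cE(\vp)-C(1+\|\vp\|^2)\geq\tfrac12\cE(\vp)+\tfrac12\|\vp-M\|_\alpha^2-C.
\]
Thus $\frac d{dt}\|\vp-M\|_\alpha^2+\|\vp-M\|_\alpha^2+\cE(\vp)\leq C$. Apply
Gronwall's lemma, integrate over $(t-\min\{t,1\},t)$ and use the monotonicity of
the energy to get \eqref{dissi}. Finally, write \eqref{diff} for
$\zeta=(\vp(\cdot+h)-\vp)/h$, multiply by $\min\{(t-s)/\tau,1\}$ and integrate
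from $s$. Since $\int_s^\infty\|\zeta\|_\alpha^2\leq\cE(\vp(s))$, letting
$h\to0$ gives \eqref{reg}.
\end{proof}

\subsection{Exponential attractors}

We can now state our main theorem. Here $\dist$ is the Hausdorff semidistance and
$\dim_F$ the fractal dimension.

\begin{theorem}
\label{expo}
Assume (H1)-(H3). There are compact sets $\cM_\alpha\subset\cY$,
$\alpha\in[0,1]$, and constants $\lambda,D,\theta>0$ depending only on $\Omega$,
$J$ and $c_0$, with the following properties.

(i) Semi-invariance: $S_\alpha(t)\cM_\alpha\subset\cM_\alpha$ for $t\geq0$.

(ii) Uniform exponential attraction: for each bounded $\mathcal B\subset\cY$,
\[
\dist_H(S_\alpha(t)\mathcal B,\cM_\alpha)\leq C_{\mathcal B}e^{-\lambda t},
\qquad t\geq1,\ \alpha\in[0,1].
\]

(iii) Uniformly bounded dimension: $\dim_F(\cM_\alpha,H)\leq D$.

(iv) Robustness: $\dist_H(\cM_\alpha,\cM_{\alpha'})\leq C|\alpha-\alpha'|^\theta$
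for all $\alpha,\alpha'\in[0,1]$.
\end{theorem}

\begin{corollary}
\label{glob}
Each $S_\alpha(t)$ has a global attractor $\mathcal A_\alpha\subset\cM_\alpha$,
and $\dim_F(\mathcal A_\alpha,H)\leq D$.
\end{corollary}

\begin{remark}
One cannot allow $c_0=0$. If $J=0$ and $F$ is \eqref{obst} with $\theta_c=0$,
every element of $\cY$ is stationary. Under the hypotheses of
\cite[Section 2]{GG}, there is an absorbing set bounded in $V$ and in a H\"older
space, so interpolation upgrades (ii) and (iii) for $\alpha=0$ to the stronger
norms used there.
\end{remark}

Fix $T$ by $e^{-c_0T/C_\Omega}=1/16$ and set $\cV=L^2(0,T;V')$. Then \eqref{diff}
gives
\begin{equation}
\|\zeta(t+T)\|_\alpha\leq\tfrac14\|\zeta(t)\|_\alpha+\sqrt{2\Lambda}\,\|\zeta(t+\cdot)\|_{\cV}.
\label{squeeze}
\end{equation}
We need compactness for the last term. The key is the following linear lemma, in
which no common upper bound is imposed on the coefficient.

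\begin{lemma}
\label{linear}
Let $\cC_0$ be the set of all functions $\zeta$ which vanish on some interval
$[0,s)$, $s\in[0,T]$, and satisfy
\[
\dt\zeta=-L_\alpha(\beta\zeta)\ \text{ on }(s,T),\qquad
\av{\zeta(s)}=0,\qquad\|\zeta(s)\|_\alpha\leq1,
\]
for some $\alpha\in(0,2]$ and some $\beta\in L^\infty(\Omega\times(s,T))$ with
$\beta\geq c_0$. Then $\cC_0$ is precompact in $\cV$.
\end{lemma}

\begin{proof}
Set $w=\beta\zeta$. Since $\frac12\frac d{dt}\|\zeta\|_\alpha^2=-(w,\zeta)$, we have
\begin{equation}
\|\zeta(t)\|_\alpha\leq1,\qquad c_0\int_s^T\|\zeta\|^2\leq\int_s^T(w,\zeta)\leq\tfrac12 .
\label{lin1}
\end{equation}

\emph{Step 1.} The functions $w$ and $\zeta$ have the same sign, and
$|R_\alpha w|\leq R_\alpha|w|$. This gives Kato's inequality
$\dt|\zeta|\leq-L_\alpha|w|$. Fix $t_1\in[s,T]$ and put $v(t)=\int_t^{t_1}|w|$.
Integration over $(t,t_1)$ yields
\[
|\zeta(t)|\geq|\zeta(t_1)|+L_\alpha v(t).
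\]
Multiply by $|w|=-\dt v$ and integrate over $\Omega\times(s,t_1)$. By \eqref{lin1},
\[
\tfrac12\geq(|\zeta(t_1)|,v(s))+\tfrac12(L_\alpha v(s),v(s)).
\]
The function $u=|\zeta(t_1)|-\av{|\zeta(t_1)|}$ has mean zero, so
$|(u,v)|\leq\frac12\|u\|_\alpha^2+\frac12(L_\alpha v,v)$. Therefore
\begin{equation}
\av{|\zeta(t_1)|}\int_s^{t_1}\|w\|_{L^1}\leq\tfrac12\big(1+C_\Omega\|\zeta(t_1)\|^2\big).
\label{dual}
\end{equation}

\emph{Step 2.} Given $\eta>0$, let $t_1$ be the last time in $[s,T]$ at which
both $\av{|\zeta|}\geq\eta$ and $\|\zeta\|\leq1/\eta$. If there is no such time,
let $t_1=s$. By \eqref{dual}, $\int_s^{t_1}\|w\|_{L^1}\leq C_\eta$. Moreover,
\[
\Big|\frac d{dt}(\zeta,e_j)\Big|\leq\lambda_j\|e_j\|_{L^\infty}\|w\|_{L^1}.
\]
Hence, for fixed $n$ and $\eta$, the functions
$\tilde\zeta=\mathbf 1_{[s,t_1]}P_n\zeta$ are bounded in $BV(0,T;P_nH)$. They
thus form a precompact subset of $\cV$.

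For $t>t_1$ there are two possibilities. If $\av{|\zeta(t)|}<\eta$, then
$\|P_n\zeta(t)\|_0\leq C_n\eta$. Otherwise $\|\zeta(t)\|>1/\eta$. By
\eqref{lin1}, this happens on a set of times of measure at most $C\eta^2$, and
there $\|P_n\zeta\|_0\leq1$. Consequently,
\[
\|\zeta-\tilde\zeta\|_{\cV}\leq C\lambda_{n+1}^{-1/2}+C_n\eta .
\]
Choosing first $n$ and then $\eta$, we see that $\cC_0$ is totally bounded.
\end{proof}

\begin{lemma}
\label{compact}
There is a compact, convex, symmetric set $\cC\subset\cV$, depending only on
$\Omega$, $J$ and $c_0$, with the following property. If $\zeta$ is the difference
of two weak solutions with the same $\alpha\in[0,1]$ and the same mean, then
$\zeta(t_0+\cdot)\in\|\zeta(t_0)\|_\alpha\,\cC$ for every $t_0>0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} With $\alpha$ and $\beta$ as in Lemma \ref{linear}, consider all
solutions on $(0,T)$ of
\begin{equation}
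\dt\zeta=-L_\alpha(\beta\zeta-J\ast\zeta)
\label{lin2}
\end{equation}
with $\av{\zeta(0)}=0$ and $\|\zeta(0)\|_\alpha\leq1$. They satisfy \eqref{diff},
so they are bounded in $L^2(0,T;H)$. Write $\zeta=\zeta_1+\zeta_2$, where
$\zeta_2(0)=0$ and
\[
\dt\zeta_1+L_\alpha(\beta\zeta_1)=L_\alpha P_n(J\ast\zeta),\qquad
\dt\zeta_2+L_\alpha(\beta\zeta_2)=L_\alpha(I-P_n)(J\ast\zeta).
\]
The first source is bounded in $L^1(0,T;X_\alpha)$ by a constant $C_n$. By
Duhamel's formula, $\zeta_1\in(1+C_n)\,\overline{\operatorname{conv}}\,\cC_0$,
which is compact. The energy estimate gives
\[
c_0\|\zeta_2\|_{L^2(0,T;H)}\leq\|(I-P_n)(J\ast\zeta)\|_{L^2(0,T;H)}.
\]
Since convolution with $J$ is compact in $H$, the right-hand side tends to zero
uniformly as $n\to\infty$. So these solutions form a totally bounded subset of
$\cV$. Let $\cC$ be its closed convex hull.

\emph{Step 2.} Let $\vp_1,\vp_2$ be the two weak solutions, and let $\Phi_\ve'$ be
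the Yosida approximation of $\partial\Phi$, $0<\ve\leq1$. Solve in $H$ the
globally Lipschitz problems
\[
\dt\vp_i^\ve=-L_{\alpha+\ve}\big(\Phi_\ve'(\vp_i^\ve)+K\vp_i^\ve\big),
\qquad\vp_i^\ve(t_0)=\vp_i(t_0).
\]
The difference $\vp_1^\ve-\vp_2^\ve$ solves \eqref{lin2} with viscosity
$\alpha+\ve$, where $\beta$ is $a-a_*+c_0$ plus a difference quotient of
$\Phi_\ve'$. After a time shift it therefore belongs to
$\|\zeta(t_0)\|_{\alpha+\ve}\,\cC$. It remains to show that
$e=\vp_i^\ve-\vp_i\to0$ in $L^2(t_0,t_0+T;V')$.

The function $\xi^\ve=\Phi_\ve'(\vp_i^\ve)$ belongs to
$\partial\Phi(\vp_i^\ve-\ve\xi^\ve)$. Hence
$(\xi^\ve-\xi_i,e)\geq\ve(\xi^\ve-\xi_i,\xi^\ve)\geq-\frac\ve4\|\xi_i\|^2$, and
\eqref{mono}, \eqref{gf} give
\[
\frac12\frac d{dt}\|e\|_{\alpha+\ve}^2+\frac{c_0}2\|e\|^2
\leq\Lambda\|e\|_0^2+\frac\ve4\|\xi_i\|^2+\ve\|\dt\vp_i\|\|e\|.
\]
Since $\xi_i,\dt\vp_i\in L^2(t_0,t_0+T;H)$, Gronwall's lemma concludes the proof.
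\end{proof}

The mean and the viscosity will be treated as parameters, by means of the next
lemma.

\begin{lemma}
\label{param}
Let $u_i\in\cY$, $\cE(u_i)\leq E$ and $0\leq\alpha_1\leq\alpha_2\leq1$. Then
$\zeta(t)=S_{\alpha_1}(t)u_1-S_{\alpha_2}(t)u_2$ satisfies, with
$\Lambda_1=2\Lambda+1$,
\begin{align}
\|\zeta(t)\|_{\alpha_1}^2&\leq C_Ee^{\Lambda_1t}(\|u_1-u_2\|+\alpha_2-\alpha_1),&&t\geq0,\label{p1}\\
\|\zeta(t)\|^2&\leq C_E(\|\zeta(t)\|_{\alpha_1}+\alpha_2-\alpha_1),&&t\geq1,\label{p2}\\
\|\zeta(t)\|^4&\leq C_Ee^{\Lambda_1t}(\|u_1-u_2\|+\alpha_2-\alpha_1),&&t\geq1.\label{p3}
\end{align}
\end{lemma}

\begin{proof}
Subtracting the equations \eqref{gf}, we get
\[
(\cN+\alpha_1)\dt\zeta+\nu_1-\nu_2=\av{\nu_1-\nu_2}+(\alpha_2-\alpha_1)\dt\vp_2 .
\]
Test with $\zeta$ and use \eqref{mono} and Young's inequality:
\[
(\dt\zeta,\zeta)_{\alpha_1}+\frac{c_0}4\|\zeta\|^2\leq\Lambda\|\zeta\|_0^2
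+C\|\nu_1-\nu_2\|\,|\av\zeta|+\frac{\alpha_2-\alpha_1}{c_0}\|\dt\vp_2\|_{\alpha_2}^2 .
\]
Note that $\|\zeta\|\leq C_E$. Gronwall's lemma, \eqref{ener} and \eqref{nu} give
\eqref{p1}. By \eqref{reg} and \eqref{nu}, $\|\dt\vp_i\|_{\alpha_i}$ and
$\|\nu_i\|$ are bounded for a.e. $t\geq1$. The same inequality then gives
\eqref{p2} for a.e. $t\geq1$, hence for all $t\geq1$ by continuity. The first two
estimates imply the third.
\end{proof}

The following is a version of the standard construction of exponential attractors
(cf. \cite{EMZ}). It will be used again in Section 4.

\begin{proposition}
\label{abstract}
Let $B\subset H$, and let $S(t)$ be a semigroup on $\overline B$ with
$S(t)B\subset B$, each $S(t)$ being continuous from $\overline B$ to $V'$.
Suppose that the trajectories starting in $B$ are uniformly
$\frac12$-H\"older continuous in $H$ for $t\geq1$. Let $T>0$, $N\geq1$ and
$t_n=1+nT$. Suppose that there are sets $W_n\subset B$ with at most $CN^n$
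elements such that
\begin{equation}
\dist_H(S(t_n)B,S(t_n)W_n)\leq C2^{-n/2},\qquad n\geq0.
\label{net}
\end{equation}
Then the closure $\cM$ in $H$ of $\{S(t)u:\ n\geq0,\ u\in W_n,\ t\geq t_n\}$ is
compact and semi-invariant, $\dim_F(\cM,H)\leq2\log_2(2N)$, and
$\dist_H(S(t)B,\cM)\leq C'2^{-t/(2T)}$ for $t\geq1$, with $C'=C'(C,T)$.
\end{proposition}

\begin{proof}
The attraction follows from \eqref{net}, because $S(t)B\subset S(t_n)B$ for
$t\geq t_n$. Fix $k\geq1$ and consider balls of radius $C2^{-k/2}$. By
\eqref{net}, the points $S(t)u$ with $t\geq t_k$ are covered by $CN^k$ balls. The
other points lie on at most $CkN^k$ arcs $\{S(t)u:1\leq t\leq t_k\}$, each of
which is covered by $Ck2^k$ balls. This gives compactness and the dimension
bound. In particular $\cM$ is closed in $V'$, so semi-invariance passes to the
closure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expo} and Corollary \ref{glob}]
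By \eqref{ener} and \eqref{dissi}, for large $E_0$ the closed set
$B=\{u\in\cY:\cE(u)\leq E_0\}$ is semi-invariant and absorbing, uniformly in
$\alpha$. The continuity assumptions of Proposition \ref{abstract} follow from
\eqref{p1} and \eqref{reg}. We construct sets $W_n$ which do not depend on
$\alpha$.

Cover $\cC$ by $N_0$ sets of diameter at most $1/(4\sqrt{2\Lambda})$. Consider a
family of solutions with the same $\alpha$ and the same mean, whose values at a
time $t>0$ have $X_\alpha$-diameter at most $r$. By Lemma \ref{compact}, their
restrictions to $(t,t+T)$ lie in a translate of $r\cC$. By \eqref{squeeze}, the
family splits into $N_0$ subfamilies whose values at time $t+T$ have
$X_\alpha$-diameter at most $r/2$.

Now fix $n$, and take grids of mesh $\ve_n=4^{-n}e^{-\Lambda_1t_n}$ in $[0,1]$ and
in $[-m,m]$. To each $u\in B$ associate a convex combination $u'$ of $u$ and
$\pm m_1$ such that $\av{u'}$ is in the second grid and $\|u-u'\|\leq C\ve_n$.
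Since $\Phi$ is convex, $\cE(u')\leq C$. For each pair of grid points
$(\alpha',M')$, apply the splitting $n$ times, starting at time $1$, and then use
\eqref{p2}. This divides $\{u\in B:\av{u'}=M'\}$ into $N_0^n$ classes, on each of
which $S_{\alpha'}(t_n)u'$ varies by at most $C2^{-n/2}$ in $H$. Let $W_n$ consist
of one element of each nonempty class, for all $(\alpha',M')$. Then
\[
\#W_n\leq C\ve_n^{-2}N_0^n\leq CN^n,\qquad N=16e^{2\Lambda_1T}N_0 .
\]
If $|\alpha-\alpha'|\leq\ve_n$, then
$\|S_\alpha(t_n)u-S_{\alpha'}(t_n)u'\|\leq C2^{-n/2}$ by \eqref{p3}. So
\eqref{net} holds for every $S_\alpha$, with the same constant. Proposition
\ref{abstract} gives sets $\cM_\alpha$ satisfying (i)-(iii), with
$D=2\log_2(2N)$ and $\lambda=(\log2)/(2T)$.

To prove (iv), take $u\in W_n$, $t\geq t_n$ and any $k\geq0$. If $t\leq t_k$,
compare $S_\alpha(t)u$ with $S_{\alpha'}(t)u\in\cM_{\alpha'}$ by \eqref{p3}. If
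$t>t_k$, first replace $S_\alpha(t)u$ by a point of $S_\alpha(t_k)W_k$, using
\eqref{net}. We obtain
\[
\dist_H(\cM_\alpha,\cM_{\alpha'})\leq C2^{-k/2}+Ce^{\Lambda_1kT/4}|\alpha-\alpha'|^{1/4},
\]
and (iv) follows by optimizing in $k$. Finally, $S_\alpha(t)$ is a closed
semigroup on $B$ by \eqref{p1}, and $\cM_\alpha$ is a compact attracting set. Such
a semigroup has a global attractor contained in that set \cite{PZ}.
\end{proof}

\section{Constant mobility and singular potential}

\subsection{The separation property}

From now on $m<1$, and we use the following assumptions.

\begin{enumerate}
\item[(H4)] $F\in C^2(-1,1)$, $F'(s)\to\pm\infty$ as $s\to\pm1$, and $F=+\infty$
outside $[-1,1]$.
\item[(H5)] $\int_{\R^d}|J|\log(2+|J|)dx<\infty$.
\end{enumerate}

Note that (H4) implies (H3), and that every $J\in W^{1,1}(\R^d)$ satisfies (H5).
We set $f(s)=F'(s)+a_*s$ and $g(x,s)=F'(s)+a(x)s$. By (H2),
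$\partial_sg\geq f'\geq c_0$.

\begin{theorem}
\label{sep}
Assume (H1), (H2), (H4) and (H5).

(i) For each $t_*>0$ there is $\delta_*>0$ such that
\[
\|S_\alpha(t)\vp_0\|_{L^\infty}\leq1-\delta_*
\qquad\text{for all }t\geq t_*,\ \vp_0\in\cY,\ \alpha\in[0,1].
\]

(ii) If $\alpha=0$ and $F$ is bounded on $(-1,1)$, then for $0<t\leq(1-m)/2$,
\[
F'(-1+t)-C\leq F'(\vp(t))\leq F'(1-t)+C\quad\text{a.e. in }\Omega.
\]
\end{theorem}

In particular, the attractors $\cM_\alpha$ are separated from $\pm1$ uniformly in
$\alpha$. It suffices to prove the upper bounds, since $-\vp$ solves the problem
with potential $F(-s)$. As $J\ast\vp$ need not have a gradient, we cannot test the
equation with truncations of $\vp$ as in \cite{GGG2,Po}. We run a De Giorgi
iteration with the distance from a convex set in their place.

Fix $t_0>0$ and set $h=J\ast\vp$. For $k\in\R$ define $b_k(x)\in(-1,1)$, $y_k$ and
$\mathcal K_k$ by
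\begin{gather*}
g(x,b_k(x))=k+h(x,t_0),\qquad y_k(t)=\int_\Omega(\vp(t)-b_k)_+dx,\\
\mathcal K_k=\{\chi\in H:\ \chi\leq b_k,\ \av\chi=M\}.
\end{gather*}

\begin{lemma}
\label{cacc}
If $\av{b_k}>M$, $l>k$, $0<s<t$ and $\chi\in\mathcal K_k$, then
\begin{multline}
\frac\alpha2\|(\vp(t)-b_k)_+\|^2+(l-k)\int_s^ty_l\\
\leq\frac12\|\vp(s)-\chi\|_\alpha^2+2\int_s^t\|h-h(t_0)\|_{L^\infty}\,y_k .
\label{cac}
\end{multline}
\end{lemma}

\begin{proof}
Let $\alpha'=\alpha+\ve$, $0<\ve\leq1$. Let $\psi(t)$ be the projection of $\vp(t)$
onto $\mathcal K_k$ in $X_{\alpha'}$, and put $q=(\cN+\alpha')(\vp-\psi)$. Then
$(q,\chi'-\psi)\leq0$ for all $\chi'\in\mathcal K_k$. We may perturb $\psi$ by
removing mass anywhere and adding it on $\{\psi<b_k\}$, a set of positive measure.
It follows that $q=\operatorname{ess\,inf}q$ a.e. on this set, and there
$\alpha'(\vp-\psi)=q-R_{\alpha'}q\leq0$. Thus, almost everywhere,
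\[
\text{either}\quad\psi=b_k\quad\text{or}\quad\vp\leq\psi<b_k .
\]
Hence $|\vp-\psi|\leq2$, $(\vp-\psi)_+=(\vp-b_k)_+$ and
$\|\vp-\psi\|_{L^1}=2y_k$. Also, $(g(\cdot,\vp)-g(\cdot,b_k))(\vp-\psi)$ is
nonnegative, and it is at least $(l-k)(\vp-b_l)$ where $\vp>b_l$. Since
$\nu=g(\cdot,\vp)-g(\cdot,b_k)+k+h(t_0)-h$, equation \eqref{gf} gives
\begin{align*}
\frac12\frac d{dt}\|\vp-\psi\|_{\alpha'}^2&=(\dt\vp,\vp-\psi)_{\alpha'}
=-(\nu,\vp-\psi)+\ve(\dt\vp,\vp-\psi)\\
&\leq-(l-k)y_l+2\|h-h(t_0)\|_{L^\infty}y_k+C\ve\|\dt\vp\|.
\end{align*}
Integrate over $(s,t)$ and let $\ve\to0$, using \eqref{reg}.
\end{proof}

We shall use the notation
\begin{gather*}
\tau=\tfrac12\min\{t_0,1\},\qquad\tau_n=2^{-n}\tau,\qquad I_n=[t_0-\tau_n,t_0],\\
E_*=\cE(\vp(t_0-\tfrac32\tau)),\qquad\vartheta=2^{-d-4}.
\end{gather*}
By \eqref{dissi}, $E_*\leq C/\tau$. If $F$ is bounded on $(-1,1)$, then $E_*\leq C$.

\begin{lemma}
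\label{iter}
Let $0<\delta\leq(1-m)/2$. There are levels $k_0<k_1<\dots$ such that, for all
$n\geq0$,
\begin{gather}
k_{n+1}\leq F'(1-\delta)+C\big(\delta\tau^{-1}(1+2^n\alpha)+E_*^{1/2}\big),\label{i1}\\
\int_{I_n}y_{k_n}\leq\tau_n|\Omega|\delta\vartheta^n,\label{i2}\\
\alpha\|(\vp(t)-b_{k_n})_+\|^2\leq C(k_{n+1}-k_n)\vartheta^{n+1},\qquad t\in I_{n+1},\label{i3}
\end{gather}
and $k_0=F'(1-\delta)+2\|J\|_{L^1}$.
\end{lemma}

\begin{proof}
By \eqref{reg}, $\|\vp(t)-\vp(t_0)\|\leq C2^{-n/2}E_*^{1/2}$ on $I_n$. Splitting
$J$ at the height $2^{n/4}$, we find
\[
\omega_n:=\sup_{I_n}\|h-h(t_0)\|_{L^\infty}
\leq2\int_{\{|J|>2^{n/4}\}}|J|+C2^{-n/4}E_*^{1/2}.
\]
Therefore (H5) gives $\sum_n\omega_n\leq CE_*^{1/2}$.

Let $k\geq k_0$, so that $b_k\geq1-\delta>M$. At any given time,
\[
\int_\Omega(1-\delta-\vp)_+=\int_\Omega(\vp-1+\delta)_++|\Omega|(1-\delta-M)
\geq y_k+\tfrac12|\Omega|(1-m),
\]
and $y_k\leq|\Omega|\delta$. So the ratio
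$r=y_k/\int_\Omega(1-\delta-\vp)_+$ is at most $\min\{1,C\delta\}$, and
\[
\chi=\min\{\vp,b_k\}+r(1-\delta-\vp)_+\in\mathcal K_k .
\]
Moreover $\|\vp-\chi\|_{L^1}=2y_k$ and $\|\vp-\chi\|_{L^\infty}\leq C\delta$. With
$\sigma=2/(d+2)$ we have $L^{2/(1+\sigma)}(\Omega)\subset V'$, whence
\begin{equation}
\|\vp-\chi\|_\alpha^2\leq C\big(\delta^{1-\sigma}y_k^{1+\sigma}+\alpha\delta y_k\big).
\label{comp}
\end{equation}

Estimate \eqref{i2} is clear for $n=0$. Assume it for $n$, and choose
$s\in I_n\setminus I_{n+1}$ with $y_{k_n}(s)\leq2|\Omega|\delta\vartheta^n$. Use
\eqref{comp} at time $s$, and note that $\vartheta^\sigma\leq1/4$. For $k=k_n$ and
$t\in I_{n+1}$, the right-hand side of \eqref{cac} is then at most
\[
\gamma_n\tau_{n+1}|\Omega|\delta\vartheta^{n+1},\qquad
\gamma_n:=C_1\big(\delta\tau_n^{-1}(4^{-n}+\alpha)+\omega_n\big),
\]
with $C_1=C_1(\Omega,m)$. Taking $l=k_{n+1}:=k_n+\gamma_n$, we get \eqref{i2} for
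$n+1$ and \eqref{i3}. Summing the $\gamma_n$ gives \eqref{i1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
\emph{Step 1: $\alpha=0$.} By \eqref{i1}, the levels converge to a finite
$k_\infty$. The function $y_{k_\infty}$ is continuous, and its averages over $I_n$
tend to zero by \eqref{i2}. Hence $\vp(t_0)\leq b_{k_\infty}$, which implies
\[
F'(\vp(t_0))\leq F'(1-\delta)+C(\delta\tau^{-1}+E_*^{1/2}).
\]
The choice $\delta=(1-m)/2$ gives (i) for $\alpha=0$, and $\delta=t_0$ gives (ii).

\emph{Step 2: a qualitative bound for $\alpha>0$.} By \eqref{diff} and density, we
may assume $\|\vp_0\|_{L^\infty}<1$. Then $\alpha\dt\vp=R_\alpha\nu-\nu$ is a $C^1$
differential equation in the open unit ball of $L^\infty(\Omega)$. We claim that
its solution is global. With $\beta=\partial_sg(\cdot,\vp)/\alpha>0$ we have
$\dt\nu+\beta\nu=\beta R_\alpha\nu-J\ast\dt\vp$. Set $c=1+2\|J\|_{L^1}/\alpha$ and
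$u=e^{-2ct}\nu$. Then
\[
|\dt u+(\beta+2c)u|\leq(\beta+c)\|u\|_{L^\infty}.
\]
On a compact interval of existence $(\beta+c)/(\beta+2c)$ is bounded away from
$1$, so $\max_t\|u(t)\|_{L^\infty}\leq\|u(0)\|_{L^\infty}$. By (H4) the solution is
global, and $f(\vp)$ is bounded on bounded time intervals.

\emph{Step 3: the uniform bound.} Take $\delta=(1-m)/2$, and choose $n$ with
$2^{-n-1}<\alpha\leq2^{-n}$. By \eqref{i1}, $k_{n+1}\leq C_\tau$. So
$b_{k_n}\leq1-2\delta_1$ for some $\delta_1>0$ depending on $\tau$ but not on
$\alpha$. By \eqref{i3}, the sets $U(t)=\{\vp(t)>1-\delta_1\}$ satisfy
$|U(t)|\leq C_\tau\alpha^{d+3}$ for $t\in I_{n+1}$.

For $u\geq0$ we have $(I+A_N)R_\alpha u\leq u/\alpha$, so the elliptic
$L^\infty$-estimate gives
$\|R_\alpha u\|_{L^\infty}\leq C\alpha^{-1}\|u\|_{L^{d+1}}$. Consequently,
\begin{equation}
R_\alpha\mathbf 1_{U(t)}\leq\tfrac14,\qquad t\in I_{n+1},
\label{quarter}
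\end{equation}
provided that $\alpha\leq\alpha_\tau$, for some $\alpha_\tau>0$. On the other
hand, $\|f(\vp(t))\|\leq C_\tau$ on $I_0$ by \eqref{reg} and \eqref{nu}. By
Chebyshev's inequality and (H4), we can decrease $\delta_1$, depending on $\tau$
only, so that \eqref{quarter} also holds for $\alpha\in[\alpha_\tau,1]$.

Let $W(t)=\sup_{[t,t_0]}\|(f(\vp)-f(1-\delta_1))_+\|_{L^\infty}$ for
$t\in I_{n+1}$. This is bounded by Step 2. Since $|\nu-f(\vp)|\leq3\|J\|_{L^1}$,
the equation and \eqref{quarter} give, on $[t,t_0]$,
\[
\alpha\dt\vp+f(\vp)\leq\Gamma:=f(1-\delta_1)+6\|J\|_{L^1}+\tfrac14W(t).
\]
It follows that $f(\vp(x,t'))\leq\Gamma+2\alpha/(t'-t)$ for $t<t'\leq t_0$.
Indeed, $\vp(x,\cdot)$ decreases whenever $f(\vp)>\Gamma$. If the bound failed,
$f(\vp(x,\cdot))$ would thus exceed $\Gamma+2\alpha/(t'-t)$ on all of $[t,t']$,
and $\vp(x,\cdot)$ would drop by more than $2$. We have proved
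\[
W(t')\leq\tfrac14W(t)+6\|J\|_{L^1}+\frac{2\alpha}{t'-t}.
\]
Iterate along the times $t_0-\tau_{n+1}+2^{-j}\tau_{n+1}$, $j\geq0$. Since
$\tau_{n+1}\geq\alpha\tau/2$, we obtain $W(t_0)\leq8\|J\|_{L^1}+16/\tau$. All
these bounds are uniform for $t_0\geq t_*$, and (i) follows.
\end{proof}

\subsection{The optimal rate for the logarithmic potential}

\begin{corollary}
Let $\alpha=0$, let $F$ be \eqref{logpot}, and assume (H1), (H2) and (H5). Then
$1-\|\vp(t)\|_{L^\infty}\geq c\min\{t,1\}$ for all $\vp_0\in\cY$ and $t>0$. If
$\vp_0=1$ on a ball, then also $1-\|\vp(t)\|_{L^\infty}\leq Ct$, with $C$
depending on the ball.
\end{corollary}

\begin{proof}
The lower bound is Theorem \ref{sep}. For the upper bound, let $t\leq1$ and
$\rho=1-\vp$. Then $ct\leq\rho\leq2-ct$ and $\mu=\log(2-\rho)-\log\rho+O(1)$, so
$|\mu+\log t|\leq C+C(\rho/t)^{1/2}$. Let $\eta\not\equiv0$ be the fourth power of
a smooth function supported in the ball, so that $|\Delta\eta|\leq C\eta^{1/2}$.
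The function $Y=\int_\Omega\rho\eta$ vanishes at $t=0$, and
\[
Y'=-(\mu+\log t,\Delta\eta)\leq C+C(Y/t)^{1/2}.
\]
Hence $Y^*=\max_{[0,t]}Y$ satisfies $Y^*\leq Ct+C(tY^*)^{1/2}$. Thus
$Y(t)\leq Ct$, and $\operatorname{ess\,inf}\rho(t)\leq Ct$.
\end{proof}

\section{Arbitrary mobility and singular potential}

\subsection{Weak solutions and a comparison lemma}

Here $\alpha=0$. Besides (H1), (H2) and (H4), we assume throughout this section:

\begin{enumerate}
\item[(H6)] $J\in W^{1,1}(\R^d)$, and $\kappa\in C([-1,1])$ is positive and locally
Lipschitz in $(-1,1)$.
\end{enumerate}

Set $G=1+2\|\nabla J\|_{L^1}$, and let $T_\ve$ be the truncation at the levels
$\pm(1-\ve)$.

\begin{definition}
A weak solution of \eqref{ch}-\eqref{bc} on $[0,T]$ is a function
$\vp\in H^1(0,T;V')$ with values in $\cY$ and $\vp(0)=\vp_0$ such that the
following hold. First, $T_\ve\vp\in L^2(0,T;V)$ for all $\ve\in(0,1)$, which
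defines $\nabla\vp$ on $\{|\vp|<1\}$. Second, the flux
\[
Q=\mathbf 1_{\{|\vp|<1\}}\kappa(\vp)\big[(F''(\vp)+a)\nabla\vp+\vp\nabla a-\nabla J\ast\vp\big]
\]
is square integrable, and $\av{\dt\vp,\psi}+(Q,\nabla\psi)=0$ for all $\psi\in V$
and a.e. $t$.
\end{definition}

The next lemma is the heart of this section. It draws on two classical ideas from
nonlinear diffusion: comparison of concentrations through the isoperimetric
inequality (see \cite{Va}), and travelling wave barriers (see \cite{GK}).

\begin{lemma}
\label{barrier}
There are $s_0\in(0,1)$ and $\ell>0$, depending only on $\Omega$ and $m$, with the
following property. Let $\vp$ be a weak solution on $[0,T]$, let
$s_0\leq s_1<s_2<1$ and $v\geq0$, and suppose that
\begin{equation}
\int_{s_1}^{s_2}\frac{\kappa(s)f'(s)}{G\kappa(s)+v(1-s)}\,ds\geq\ell .
\label{length}
\end{equation}
If either (a) $v=2\ell/T$, or (b) $v=0$ and $\vp_0\leq s_1$, then
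$\vp(T)\leq s_2$. The symmetric statement holds near $-1$.
\end{lemma}

\begin{proof}
\emph{Step 1: level sets.} Set $z(s,t)=\int_\Omega(\vp(t)-s)_+dx$. This is convex
and Lipschitz in $s$, with right derivative $-\varrho(s,t)$, where
$\varrho(s,t)=|\{\vp(t)>s\}|$. For $0\leq\chi\in C_c^\infty(-1,1)$ let
$\eta(u)=\int\chi(s)(u-s)_+ds$. Then $\eta$ is convex and
$\eta'(\vp)\in L^2(0,T;V)$. By the chain rule for convex functionals
\cite[Lemma 3.3]{Br}, applied in $V'$, the function
$\int\chi z\,ds=\int_\Omega\eta(\vp)$ is absolutely continuous on $[0,T]$ with
derivative $\av{\dt\vp,\eta'(\vp)}$. In particular $z$ is continuous.

We have $Q\cdot\nabla\vp\geq\kappa(\vp)(f'(\vp)|\nabla\vp|^2-G|\nabla\vp|)$, and
$|\nabla\vp|^2\geq2q|\nabla\vp|-q^2$ for every constant $q>0$. The coarea formula
therefore gives
\begin{multline}
\frac d{dt}\int\chi z\,ds\leq q^2\int_\Omega(\chi\kappa f')(\vp)\,dx\\
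-\int\chi\kappa\,(2f'q-G)\operatorname{Per}(\{\vp(t)>s\};\Omega)\,ds .
\label{level}
\end{multline}
Note also that $\int_\Omega\chi(\vp)dx=\int\chi''z\,ds$.

\emph{Step 2: the barrier.} Let $\varrho_0=\frac12(1+m)|\Omega|$, fix
$\varrho_0<\varrho_1<\varrho_2<|\Omega|$, and set $s_0=\varrho_0/\varrho_1$ and
$\sigma=d/(d+1)$. By the relative isoperimetric inequality, there is $c>0$ with
\begin{equation}
\operatorname{Per}(U;\Omega)\geq c(|U|/\varrho_1)^\sigma\qquad\text{if }|U|\leq\varrho_2 .
\label{iso}
\end{equation}
Let $\Theta_0$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to
$1$ on $[1,\infty)$. Put $\Theta(r)=\Theta_0(r/\ell)^{d+1}$, with $\ell$ so large
that
\begin{equation}
\varrho_1\Theta'\leq\tfrac c2\Theta^\sigma .
\label{theta}
\end{equation}
By \eqref{length}, we can choose a continuous $p>0$ on $[0,1)$, not larger than
the integrand there, such that $\Psi(s)=\int_{s_1}^sp$ satisfies
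$\Psi(s_2)\geq\ell$ and $\Psi\leq2\ell$. Define
\[
Z(s,t)=\varrho_1\int_s^1\Theta\big(\ell+v(T-t)-\Psi(r)\big)dr,\qquad0\leq s\leq1 .
\]
Since $Z(s_2,T)=0$, it suffices to prove $z\leq Z$.

We first check the parabolic boundary. For $|u|\leq1$, convexity gives
$(u-s)_+\leq\frac12(1-s)(1+u)$. Hence $z\leq\varrho_0(1-s)$, while
$Z\geq\varrho_1(s_1-s)_+$. This settles $s=0$ and $s=1$. In case (a) we have
$Z(s,0)=\varrho_1(1-s)\geq z(s,0)$. In case (b), convexity on $[-1,s_1]$ gives
\[
z(s,0)\leq\frac{2\varrho_0}{1+s_1}(s_1-s)_+\leq\varrho_1(s_1-s)_+\leq Z(s,0).
\]

\emph{Step 3: comparison.} Suppose that $z>Z$ somewhere. For small $\ve>0$, the
function $z-Z-\ve/(T-t)$ then has a positive maximum at a point
$(\hat s,\hat t)\in(0,1)\times(0,T)$. Below, $\kappa$, $f'$, $p$, $\Theta$,
$\Theta'$ and the derivatives of $Z$ stand for their values at this point. Take
$q=1/p$, so that
\begin{equation}
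f'q\geq G,\qquad\kappa f'q\geq v(1-\hat s).
\label{q}
\end{equation}
The convex function $z(\cdot,\hat t)$ is touched from above at $\hat s$ by a $C^1$
function, so it is differentiable there. By convexity and continuity of $z$, it
follows that $\varrho(s,t)\to\varrho_1\Theta$ as $(s,t)\to(\hat s,\hat t)$. Hence,
for each $\ve'>0$, \eqref{level} and \eqref{iso} yield
\[
\dt z\leq(\kappa f'q^2+\ve')\partial_s^2z-c\kappa(2f'q-G)\Theta^\sigma+\ve'
\]
in the sense of distributions near $(\hat s,\hat t)$.

This inequality has constant coefficients, so the mollifications $z_j$ of $z$
satisfy it pointwise. Evaluate it at local maximum points of
$z_j-Z-\ve/(T-t)-(s-\hat s)^4-(t-\hat t)^2$ which converge to $(\hat s,\hat t)$.
Let $j\to\infty$ and then $\ve'\to0$. Since $\partial_s^2Z=\varrho_1\Theta'p$, we
obtain from \eqref{theta} and \eqref{q}
\[
\dt Z+\frac\ve{(T-\hat t)^2}\leq\kappa f'q\,(\varrho_1\Theta'-c\Theta^\sigma)
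\leq-\frac c2v(1-\hat s)\Theta^\sigma .
\]
But the integrand defining $Z$ is nonincreasing in $r$, so \eqref{theta} gives
$\dt Z\geq-\frac c2v(1-\hat s)\Theta^\sigma$. This is a contradiction.
\end{proof}

We shall use the following classical fact (see \cite[Chapter III]{LSU} and
\cite{Du}; a Lipschitz boundary is handled by flattening and reflection). Let $u$
solve $\dt u=\nabla\cdot(b\nabla u+\mathbf g)$ with no-flux condition, where $b$,
$1/b$ and $\mathbf g$ are bounded and $b>0$. Then $u$ is H\"older continuous up to
$\partial\Omega$ for positive times, and up to $t=0$ if $u(0)=0$. The estimates
depend only on $\Omega$, these bounds, the time interval and $\sup_t\|u\|$.

\begin{proposition}
\label{exist}
For every $\vp_0\in\cY$ of finite energy there is a global weak solution. If
$\|\vp_0\|_{L^\infty}\leq1-\delta_0$ with $\delta_0>0$, it is unique and
$\|\vp(t)\|_{L^\infty}\leq1-\delta$ for all $t\geq0$, with
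$\delta=\delta(\delta_0)>0$. The difference $\zeta$ of two such solutions
satisfies, with constants depending on $\delta_0$,
\begin{equation}
\frac d{dt}\|\zeta\|_0^2+c\|\zeta\|^2\leq C\|\zeta\|_0^2,\qquad
\|\dt\zeta\|_{D(A_N)'}\leq C\|\zeta\|,
\label{diffmob}
\end{equation}
where $D(A_N)=\{\psi\in V:A_N\psi\in H\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: separated data.} By (H4) and Lemma \ref{barrier}(b), every weak
solution satisfies $|\vp|\leq1-2\delta$ for some $\delta=\delta(\delta_0)$. Replace
$\vp$ by $T_\delta\vp$ everywhere in $Q$, except in the factor $\nabla\vp$. The
resulting problem is uniformly parabolic with bounded continuous coefficients, so
it has a solution by Schauder's theorem. As long as $|\vp|\leq1-\delta$, this is a
weak solution, and so $|\vp|\leq1-2\delta$. The maximum principle for the
homogeneous linear equation and the fact recalled above then show that
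$|\vp|\leq1-\delta$ for a while longer. Thus the truncation is never active.
Testing with $\mu$ gives
\begin{equation}
\frac d{dt}\cE(\vp)=-\int_\Omega\kappa(\vp)|\nabla\mu|^2 .
\label{enermob}
\end{equation}

Write $Q=\nabla[\mathcal P(x,\vp)]+\mathcal G(\vp)$, where
\begin{align*}
\mathcal P(x,s)&=\int_0^s\kappa(r)(F''(r)+a(x))dr,\\
\mathcal G(\vp)&=\Big(\kappa(\vp)\vp-\int_0^\vp\kappa\Big)\nabla a-\kappa(\vp)\nabla J\ast\vp .
\end{align*}
For $|s|\leq1-\delta$ we have $c\leq\partial_s\mathcal P\leq C$, and $\mathcal G$
is Lipschitz from $\{|\vp|\leq1-\delta\}\subset H$ to $H^d$. Testing the equation
for $\zeta$ with $\cN(\zeta-\av\zeta)$, and with $\psi\in D(A_N)$, gives
\eqref{diffmob}. Uniqueness follows.

\emph{Step 2: data of finite energy.} Let $\vp_j$ start from
$M+(1-1/j)(\vp_0-M)$, where $M=\av{\vp_0}$. These data have bounded energy. By
\eqref{enermob}, $\kappa(\vp_j)^{1/2}\nabla\mu_j$ and $Q_j$ are bounded in $L^2$.
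Hence $\vp_j$ is bounded in $H^1(0,T;V')$ and $T_\ve\vp_j$ in $L^2(0,T;V)$. In
particular,
\[
\|(I-P_n)\vp_j\|_{L^2(0,T;H)}\leq C\ve+C_\ve\lambda_{n+1}^{-1/2},
\]
so a subsequence converges in $L^2(0,T;H)$ and a.e. to some $\vp$. Passing to the
limit in $\chi(\vp_j)Q_j$, for $\chi\in C_c(-1,1)$, identifies the weak limit of
$Q_j$ on $\{|\vp|<1\}$.

If $\kappa(1)=0$, then $Q_j\to0$ in $L^1(\{\vp=1\})$. If $\kappa(1)>0$, the
functions $(f(\vp_j)-f(\frac{1+m}2))_+$ have gradients bounded in $L^2$. At each
time they vanish on a set of measure bounded below, so they are bounded in $L^2$.
By Fatou's lemma, $\{\vp=1\}$ is then a null set. The same argument applies at
$-1$, so $\vp$ is a weak solution.
\end{proof}

\subsection{Exponential attractors}

Let $S(t)$ be the semigroup on $\{u\in\cY:\|u\|_{L^\infty}<1\}$ given by
Proposition \ref{exist}. We make no uniqueness claim for other data; the next
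theorem applies to all global weak solutions.

\begin{theorem}
\label{expomob}
Assume (H1), (H2), (H4) and (H6). There are $T_0,\delta,\gamma,\lambda>0$ and a
compact set $\cM\subset\cY$, bounded in $V\cap C^{2\gamma}(\overline\Omega)$, with
the following properties.

(i) Separation: every global weak solution satisfies
$\|\vp(t)\|_{L^\infty}\leq1-\delta$ for $t\geq T_0$, and the same bound holds on
$\cM$. Any $T_0>0$ is admissible, with $\delta=\delta(T_0)$, if
\begin{equation}
\int\frac{\kappa(s)f'(s)}{\kappa(s)+1-|s|}\,ds\quad\text{diverges at both }1\text{ and }-1 .
\label{crit}
\end{equation}

(ii) Semi-invariance: $S(t)\cM\subset\cM$ for $t\geq0$.

(iii) Exponential attraction: for every global weak solution,
\[
\dist_{C^\gamma(\overline\Omega)}(\vp(t),\cM)\leq Ce^{-\lambda t},\qquad t\geq T_0+1 .
\]

(iv) Finite dimensionality: $\dim_F(\cM,C^\gamma(\overline\Omega))<\infty$.
\end{theorem}

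\begin{proof}
As $v\downarrow0$, the integral in \eqref{length}, taken over $(s_0,1)$, increases
to $G^{-1}\int_{s_0}^1f'=\infty$. So \eqref{length} holds with $s_1=s_0$,
$v=2\ell/T_0$ and some $s_2<1$, once $T_0$ is large. Under \eqref{crit} that
integral is infinite for every $v$, so $T_0$ is arbitrary. Applying Lemma
\ref{barrier}(a) on $[t-T_0,t]$, at both pure phases, proves the separation.

Let $B$ be the set of all values $\vp(t)$, $t\geq T_0$, of global weak solutions.
It is semi-invariant, and $\overline B$ is separated from $\pm1$. By
\eqref{diffmob}, $S(t)$ is continuous on $\overline B$ for the $V'$-metric. For
trajectories starting in $B$, \eqref{enermob} gives
$\int_0^\infty\|\dt\vp\|_0^2\leq C$. Arguing as for \eqref{reg}, with
\eqref{diffmob} in place of \eqref{diff}, we get
\[
\operatorname*{ess\,sup}_{t\geq\tau}\|\dt\vp\|_0^2+\int_\tau^\infty\|\dt\vp\|^2\leq C_\tau,
\qquad\tau>0 .
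\]
Testing the equation with $\mathcal P(\cdot,\vp)$ gives
$\|\nabla[\mathcal P(\cdot,\vp)]\|\leq\|\dt\vp\|_0+\|\mathcal G(\vp)\|$. So
$S(\tau)B$ is bounded in $V$, and in particular
$S(\tau)\overline B\subset\overline B$. By the parabolic H\"older estimate,
$S(1)B$ is also bounded in $C^{2\gamma}(\overline\Omega)$ for some $\gamma>0$.

By \eqref{diffmob}, inequality \eqref{squeeze} holds with $\alpha=0$ for suitable
$T$ and $\Lambda$, whatever the means of the two solutions. Moreover, the
functions $\zeta/\|\zeta(0)\|_0$ are bounded in
$L^2(0,T;H)\cap H^1(0,T;D(A_N)')$, which is compactly embedded in $\cV$. As in the
proof of Theorem \ref{expo}, $S(1+nT)B$ is therefore a union of $N_0^n$ sets of
$V'$-diameter at most $C2^{-n}$, for some $N_0$. Since
$\|u\|^2\leq C\|u\|_V\|u\|_0$, we obtain \eqref{net}, and Proposition
\ref{abstract} provides $\cM\subset\overline{S(1)B}$. Interpolation between $H$
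and $C^{2\gamma}(\overline\Omega)$ gives (iii) and (iv).
\end{proof}

\begin{remark}
Condition \eqref{crit} holds for every singular potential if
$\kappa(s)\geq c(1-|s|)$. It cannot be weakened for Lipschitz mobilities. Indeed,
suppose that $\kappa$ is Lipschitz on $[-1,1]$ and that \eqref{crit} fails at $1$.
Then $\kappa(1)=0$, and so $\int^1\kappa f'/(1-s)\,ds<\infty$. For $J=0$, the
function $u=1-\vp$ solves a filtration equation $\dt u=\Delta\mathcal D(u)$ with
$\int_0\mathcal D'(u)u^{-1}du<\infty$. This is the classical condition for finite
speed of propagation (see \cite{GK,Va}). A small, compactly supported,
one-dimensional solution then solves our problem in a box for a short time, and
$\vp(t)=1$ on an open set during that time. For \eqref{logpot} and
$\kappa(s)=(1-s^2)^n$, condition \eqref{crit} holds exactly when $n\leq1$.
\end{remark}

\end{document}
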